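\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathbb U}
\newcommand{\V}{\mathbb V}
\newcommand{\Id}{\mathbb I}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}

\title[Degenerate SDEs with jumps and BV drifts]
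{Degenerate SDEs with Jumps, BV Drifts\\ and Sobolev Noise Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a degenerate It\^o equation with jumps generates a unique almost
everywhere stochastic flow when the drift has bounded variation and absolutely
continuous divergence, and the diffusion and small-jump coefficients are in
$W^{1,2}_{loc}$. We assume linear growth and a local bound on compression. The
large jumps need only be measurable and nonsingular. We deduce uniqueness of
locally bounded solutions to the associated non-local Fokker--Planck equation.
\end{abstract}

\maketitle

\section{Introduction}

The theory of DiPerna and Lions \cite{DL} associates an almost everywhere defined
flow with a Sobolev vector field, and Ambrosio \cite{Am} showed that bounded
variation (BV) is enough. For degenerate stochastic differential equations (SDE),
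the corresponding questions about laws were studied in \cite{Fi,LL,Tr}. The results
about trajectories fall into two groups. In the first, the diffusion coefficient
may be a Sobolev function, but the drift has to be one too \cite{FLT,Zh2,CJ}. In
the second, the drift is BV and the noise is removed by a change of variables. This
requires a constant \cite{Zh1} or smooth \cite{LiLu} diffusion coefficient.

We study the following equation in $[0,1]\times\R^d$:
\begin{equation}\label{SDE}
\begin{split}
\dd X_t={}&b_t(X_t)\dd t+\sigma_t(X_t)\dd W_t\\
&+\int_{\U_0}f_t(X_{t-},u)\tilde N(\dd u,\dd t)+\int_{\U_1}f_t(X_{t-},u)N(\dd u,\dd t).
\end{split}
\end{equation}
Here $W$ is a Brownian motion, $N$ is a Poisson random measure, and $\tilde N$ is
its compensated version. The set $\U_1$ of ``large jumps'' has finite intensity.

Our starting point is the theorem of Zhang \cite[Theorem 4.2]{Zh}. It gives a unique
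almost everywhere flow for \eqref{SDE}, with $\U_1=\emptyset$, under growth and
moment conditions and the following hypotheses. The drift is in $W^{1,q}_{loc}$ for
some $q>1$, its divergence is bounded below, and $\sigma$ is Lipschitz. The maps
$f_t(\cdot,u)$ are Lipschitz with a small constant $\alpha$, subject to
\begin{equation}\label{small}
d\alpha+d!\,d^2\alpha^2(1+\alpha)^{d-2}<q-1 .
\end{equation}
Thus the admissible dependence of the jumps on $x$ disappears as $q\downarrow1$.
Two questions arise.

($1^o$) Is \eqref{SDE} strongly well posed for BV drifts when the noise
coefficients are not smooth?

($2^o$) Which restrictions on the jumps are really needed?

Theorem \ref{Main} answers both. We prove pathwise uniqueness for
\[
b\in L^1_tBV_{loc},\qquad \dv b\in L^1_{loc},\qquad \sigma\in L^2_tW^{1,2}_{loc},
\qquad f\in L^2(\nu_t(\dd u)\dd t;W^{1,2}_{loc})\ \text{ on }\U_0,
\]
where $\nu_t(\dd u)\dd t$ is the intensity of $N$. No regularity of $f$ is required
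on $\U_1$. Uniqueness holds among the solutions along which every integrable
function is almost surely integrable. A strong solution in this class exists if the
rate of compression is locally exponentially integrable and the large jumps do not
charge null sets. The last condition cannot be omitted. Zhang's theorem follows,
with \eqref{small} replaced by the optimal bound $\alpha<1$ (Corollary \ref{Cor}).

To our knowledge the answer to ($1^o$) is new even when $f=0$ and $\sigma$ is
Lipschitz. The closest result is due to Luo \cite{Lu}. He proved well-posedness of
the Fokker--Planck equation in divergence form, without jumps, with BV drift and
$\sigma\in W^{1,2}_{loc}$. His solutions are bounded and satisfy
$\sigma^*\nabla u\in L^2$. That theorem concerns marginals rather than paths, and
its BV hypothesis bears on $b-\frac12\dv(\sigma\sigma^*)$ rather than on $b$. The
recent stability estimates of Li and Mu \cite{LM} concern equations without jumps
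and other classes of drifts, namely partially regular ones and those whose gradient
is a singular integral. Our theorem does not contain these results. Nor do we allow
$\dv b$ to have a singular part, which is possible for ordinary differential
equations \cite{BB,ABRV}. We claim nothing new when $\sigma=f=0$.

The proof belongs to the Lagrangian method of Crippa and De Lellis \cite{CDL}, with
the weak-$L^1$ refinement of \cite{Ja,BC}. Following Nguyen \cite{Ng}, we measure
the distance between two trajectories in a norm adapted to Alberti's rank-one
direction, an idea that goes back to Ambrosio's anisotropic kernels. Anisotropic
rescaling of maximal functions was used by Bohun, Bouchut and Crippa \cite{BBC}. What
we add is to freeze the norm on small cells and to switch it at stopping times. Then
the norm is never differentiated, and only maximal functions over ellipsoids of a
fixed shape occur. Their weak $(1,1)$ constant does not depend on the shape. For
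existence we use the Jacobian, as in \cite{FLT,Zh,Zh2}, but only as a weight that
has to stay positive. None of its moments are needed, and this removes
\eqref{small}.

Section 2 contains the tools. In Section 3 we prove a weighted change of variables
inequality for smooth equations with finitely many jumps. The main theorem is stated
and proved in Section 4, and Section 5 applies it to integro-differential equations
of Fokker--Planck type.

\section{Preliminaries}

Let $d\ge1$ and $Q:=[0,1]\times\R^d$. A function is in $L^1_{loc}(Q)$ if it is
integrable on each $[0,1]\times B_R$, where $B_R:=\{|x|<R\}$. Matrices carry the
Hilbert--Schmidt norm, $a^\pm:=\max(\pm a,0)$, and repeated indices are summed.
Constants $C_d$ depend only on $d$, and $\varrho_n$ are standard mollifiers on
$\R^d$. All times in suprema and integrals are restricted to $[0,1]$, and
$\inf\emptyset=\infty$. A sequence of random variables is \emph{tight} if it is
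bounded in probability.

Let $(\Omega,\sF,P;(\sF_t))$ satisfy the usual conditions. It carries a
$d_1$-dimensional $(\sF_t)$-Brownian motion $W$ and an $(\sF_t)$-Poisson random
measure $N$ with intensity $\nu_t(\dd u)\dd t$ on a measurable space
$\U=\U_0\sqcup\U_1$. In particular $\sF_0$, $W$ and $N$ are independent. We assume
that $\int_0^1\nu_t(\U_1)\dd t<\infty$, and that there are sets $\V_n\uparrow\U_0$
with $\int_0^1\nu_t(\V_n)\dd t<\infty$. Let $T_1<T_2<\cdots$ be the times of the
atoms of $N$ in $\U_1$, with $T_k=\infty$ if there are fewer than $k$. For a function
$h$ on $Q\times\U_0$ put
\[
\|h_t(x)\|^2:=\int_{\U_0}|h_t(x,u)|^2\nu_t(\dd u).
\]

A \emph{system of coefficients} is a triple $c=(c^1,c^2,c^3)$ of measurable maps
$c^1:Q\to\R^k$, $c^2:Q\to\R^{k\times d_1}$ and $c^3:Q\times\U\to\R^k$ such that
\[
[c]:=|c^1|+|c^2|^2+\|c^3\|^2\in L^1_{loc}(Q).
\]
For a c\`adl\`ag adapted process $X$ with $\int_0^1[c]_t(X_t)\dd t<\infty$ a.s., set
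\begin{align*}
I^c_t(X)&:=\int_0^tc^1_s(X_s)\dd s+\int_0^tc^2_s(X_s)\dd W_s
+\int_0^t\!\!\int_{\U_0}c^3_s(X_{s-},u)\tilde N(\dd u,\dd s),\\
J^c_t(X)&:=\int_0^t\!\!\int_{\U_1}c^3_s(X_{s-},u)N(\dd u,\dd s).
\end{align*}
We use two forms of Lenglart's inequality \cite[Lemma I.3.30]{JS}. For a locally
square integrable martingale $M$ with $M_0=0$, a stopping time $\tau$, a predictable
set $\Gamma$ and $a,\kappa>0$,
\begin{equation}\label{Leng}
\begin{split}
P\Big(\sup_{t\le\tau}|M_t|>a\Big)&\le \kappa a^{-2}+P(\langle M\rangle_{\tau\wedge1}\ge\kappa),\\
P(N(\Gamma)\ge1)&\le\kappa+P\Big(\int_0^1\!\!\int_\U1_\Gamma\,\nu_t(\dd u)\dd t\ge\kappa\Big).
\end{split}
\end{equation}
The next lemma is an elementary form of the stochastic Gronwall inequality (cf.\
\cite{Sc}).

\begin{lemma}\label{Gr}
Let $S_t=S_0+\int_0^t\alpha_s\dd s+M_t-D_t$ be nonnegative. Here $S_0>0$ is a
constant, $M$ is a local martingale, $D$ is adapted, c\`adl\`ag and nondecreasing,
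and $M_0=D_0=0$. Let $\tau$ be a stopping time and let $v\ge0$ be progressive with
$\int_0^1v_s\dd s<\infty$ a.s. If $\alpha_s\le v_sS_s$ for a.e.\ $s<\tau$, then for
all $\eps>0$,
\[
P\Big(\sup_{t\le\tau}S_t>\eps^{-1}S_0\exp\int_0^1v_s\dd s\Big)\le\eps .
\]
\end{lemma}
\begin{proof}
Put $V_t=\int_0^tv_s\dd s$. By the product rule,
$e^{-V_{t\wedge\tau}}S_{t\wedge\tau}\le S_0+\int_0^{t\wedge\tau}e^{-V_s}\dd M_s$.
The right side is a nonnegative local martingale, hence a supermartingale. Apply
the maximal inequality to it.
\end{proof}

For a c\`adl\`ag adapted process $X$ and $r>0$, define
\begin{equation}\label{exit}
\theta_0:=0,\qquad \theta_{k+1}:=\inf\{t>\theta_k:|X_t-X_{\theta_k}|>r\},\qquad
\mathsf n_r(X):=\#\{k\ge1:\theta_k\le1\}.
\end{equation}
The number $\mathsf n_r(X)$ is finite. Below, $g$ denotes a Borel function from $Q$
to $[0,\infty]$.

\begin{definition}\label{Reg}
A c\`adl\`ag adapted process $X$ is \emph{regular} if $\int_0^1g_t(X_t)\dd t<\infty$
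a.s.\ for every $g\in L^1(Q)$. A sequence $(X^n)$ of c\`adl\`ag adapted processes is
\emph{uniformly regular} if
\begin{itemize}
\item[(a)] $\sup_t|X^n_t|$ is tight, and so is $\mathsf n_r(X^n)$ for each $r>0$;
\item[(b)] for each $\eps>0$ there is $K>0$ such that, for all $n$ and all
$g\in L^1(Q)$,
\[
P\Big(\int_0^1g_t(X^n_t)\dd t>K\|g\|_{L^1(Q)}\Big)\le\eps .
\]
\end{itemize}
\end{definition}

C\`adl\`ag paths are bounded, so functions in $L^1_{loc}(Q)$ are also integrable
along a regular process. A process with marginal densities in $L^\infty_{loc}(Q)$ is
regular.

\begin{lemma}\label{LeR}
\textup{(i)} If $X$ is regular, the constant sequence $X^n=X$ is uniformly regular.

\textup{(ii)} If $(X^n)$ is uniformly regular and $\sup_t|X^n_t-X_t|\to0$ in
probability, then $X$ is regular.

\textup{(iii)} If $(X^n)$ is uniformly regular and $g^k\to0$ in $L^1_{loc}(Q)$, then
$\int_0^1g^k_t(X^n_t)\dd t\to0$ in probability as $k\to\infty$, uniformly in $n$.
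\end{lemma}
\begin{proof}
(i) Only (b) needs proof. If $g=0$ a.e., regularity applied to $\infty\cdot g$ gives
$\int g_t(X_t)\dd t=0$ a.s. So if (b) fails for some $\eps$, there are $g^k$ with
$\|g^k\|_{L^1}=2^{-k}$ and $P(\int g^k_t(X_t)\dd t>2^k)>\eps$. Then $\sum_kg^k$
contradicts regularity.

(ii) Take an a.s.\ convergent subsequence. By Fatou's lemma, the bound in (b) passes
to $X$ when $g$ is lower semicontinuous. Every integrable $g$ has an integrable lower
semicontinuous majorant.

(iii) Localize by (a) and apply (b).
\end{proof}

\begin{lemma}\label{LeC}
Let $(X^n)$ and $(Y^n)$ be uniformly regular, and let $\tau$ be a stopping time with
$\sup_{t<\tau}|X^n_t-Y^n_t|\to0$ in probability. Then for every system of
coefficients $c$,
\[
\sup_{t\le\tau}\big(|I^c_t(X^n)-I^c_t(Y^n)|+|J^c_t(X^n)-J^c_t(Y^n)|\big)\to0
\quad\text{in probability}.
\]
\end{lemma}
\begin{proof}
Let $c_k:=c*\varrho_k$, the third component being taken on $\U_0$. Then
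$[c-c_k]\to0$ in $L^1_{loc}(Q)$. By Lemma \ref{LeR}(iii) and \eqref{Leng}, replacing
$c$ by $c_k$ changes $I^c(X^n)$ and $I^c(Y^n)$ by processes whose suprema tend to
zero in probability, uniformly in $n$. For fixed $k$, the three components of $c_k$
are Lipschitz on each ball, the third with respect to $\|\cdot\|$. The Lipschitz
constants are in $L^1$, $L^2$ and $L^2$ in time, respectively. So \eqref{Leng} gives
the assertion for $I^{c_k}$, and hence for $I^c$.

If $c^3$ is bounded on $\U_1$, we compensate $J^c$ and apply the same argument with
$\U_1$ in place of $\U_0$. In general, $\nu_t\{u\in\U_1:|c^3_t(x,u)|>K\}\to0$ in
$L^1_{loc}(Q)$ as $K\to\infty$. By Lemma \ref{LeR}(iii) and \eqref{Leng}, the
probability that truncation at level $K$ changes $J^c(X^n)$ or $J^c(Y^n)$ tends to
zero, uniformly in $n$.
\end{proof}

For an invertible matrix $A$ and a finite measure $\fm\ge0$ on $\R^d$, let
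\[
\cM_A\fm(x):=\sup_{s>0}\frac{\fm(x+A^{-1}B_s)}{|A^{-1}B_s|},\qquad \cM:=\cM_\Id .
\]

\begin{lemma}\label{LeM}
\textup{(i)} $|\{\cM_A\fm>a\}|\le C_d\,\fm(\R^d)/a$ for all $a>0$.

\textup{(ii)} Let $x,y$ be Lebesgue points of $h\in BV_{loc}(\R^d;\R^d)$ and put
$s=|A(x-y)|$. If $\fm\ge|A\,Dh\,A^{-1}|$ on $\{x,y\}+A^{-1}B_{3s}$, then
\[
|A(h(x)-h(y))|\le C_d\,s\,(\cM_A\fm(x)+\cM_A\fm(y)).
\]

\textup{(iii)} Suppose that $|\nabla\sigma|^2+\|\nabla f\|^2\in L^1_{loc}(Q)$. For
each $R$ there is a Borel function $H:Q\to[0,\infty]$ in $L^1(Q)$ such that, for all
$t$ and all $x,y\in B_R$,
\[
|\sigma_t(x)-\sigma_t(y)|^2+\|f_t(x)-f_t(y)\|^2\le|x-y|^2(H_t(x)+H_t(y)).
\]
\end{lemma}
\begin{proof}
At Lebesgue points of a vector-valued $BV_{loc}$ function we have the classical bound
\begin{equation}\label{tele}
|h(x)-h(y)|\le C_d\sum_{z\in\{x,y\}}\int_0^{3|x-y|}\frac{|Dh|(z+B_s)}{|B_s|}\dd s .
\end{equation}
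It is obtained by differentiating the mean of $h$ over $z+B_s$ in $s$, and then
sliding the ball of radius $|x-y|$ from $x$ to $y$. This gives (ii) for $A=\Id$, and
(i) for $A=\Id$ is the Hardy--Littlewood inequality. For general $A$, apply these
facts to the measure $|\det A|\,A_\sharp\fm$, whose maximal function at $Ax$ is
$\cM_A\fm(x)$, and to the function $\xi\mapsto Ah(A^{-1}\xi)$.

By Fubini's theorem, for a.e.\ $(t,x)$ the point $x$ is a Lebesgue point of
$\sigma_t$ and of $f_t(\cdot,u)$ for $\nu_t$-a.e.\ $u\in\U_0$. Put $H=\infty$ on the
exceptional set. Elsewhere, \eqref{tele} and Minkowski's inequality in
$L^2(\U_0,\nu_t)$ give (iii) with
\[
H_t=C_d\Big(\cM\big(1_{B_{7R}}(|\nabla\sigma_t|^2+\|\nabla f_t\|^2)^{1/2}\big)\Big)^2 .
\]
This function is integrable because $\cM$ is bounded on $L^2$.
\end{proof}

We write $Dh=\nabla h\,\dd x+D^sh$ for the Lebesgue decomposition of the derivative.

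\begin{theorem}[Alberti \cite{Al}]\label{Alb}
If $h\in BV_{loc}(\R^d;\R^d)$, the density of $D^sh$ with respect to $|D^sh|$ has
rank one $|D^sh|$-almost everywhere.
\end{theorem}

\section{SDEs with finitely many jumps and smooth coefficients}

Let $\hat b$ and $\hat\sigma$ be smooth in $x$, with
$\int_0^1(\|\hat b_t\|_{C^k_b}+\|\hat\sigma_t\|^2_{C^k_b})\dd t<\infty$ for every $k$.
Let $\V\subset\U$ satisfy $\int_0^1\nu_t(\V)\dd t<\infty$, and let $f$ be measurable.
Let $X_0$ be $\sF_0$-measurable with density $\phi$. The equation
\begin{equation}\label{smooth}
\dd X_t=\hat b_t(X_t)\dd t+\hat\sigma_t(X_t)\dd W_t+\int_\V f_t(X_{t-},u)N(\dd u,\dd t)
\end{equation}
has a unique strong solution, obtained by solving it between consecutive jumps. Put
\[
(\dv\sigma)^k:=\partial_i\sigma^{ik},\qquad
\mathsf q(\sigma):=\partial_j\sigma^{ik}\,\partial_i\sigma^{jk}.
\]
The jump maps need not be injective, so we replace their Jacobians by a measurable
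weight $\gamma:Q\times\V\to(0,\infty)$. Define $\Lambda$ by
\begin{equation}\label{Lam}
\begin{split}
\log\Lambda_t={}&-\log\phi(X_0)+\int_0^t\big(\dv\hat b_s-\tfrac12\mathsf q(\hat\sigma_s)\big)(X_s)\dd s
+\int_0^t\dv\hat\sigma_s(X_s)\dd W_s\\
&+\int_0^t\!\!\int_\V\log\gamma_s(X_{s-},u)N(\dd u,\dd s).
\end{split}
\end{equation}

\begin{theorem}\label{ThL}
Suppose that for a.e.\ $t$ and all Borel $\varphi\ge0$,
\begin{equation}\label{jumpw}
\int_\V\!\int_{\R^d}\varphi(x+f_t(x,u))\gamma_t(x,u)\,\dd x\,\nu_t(\dd u)
\le(\nu_t(\V)+1)\int_{\R^d}\varphi\,\dd x .
\end{equation}
Then $\E[\varphi(X_t)\Lambda_t]\le e^t\int\varphi\,\dd x$ for all $t$ and all Borel
$\varphi\ge0$. In particular $X$ is regular.
\end{theorem}
\begin{proof}
The equation without jumps generates a flow of diffeomorphisms $\Phi_{s,t}$
\cite[Section 4.6]{Ku}. By Liouville's formula (see \cite[Lemma 3.1]{Zh}),
$\log\det\nabla\Phi_{s,t}(x)$ is the sum of the $\dd s$ and $\dd W$ integrals in
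\eqref{Lam}, taken over $[s,t]$ along $\Phi_{s,\cdot}(x)$. Define two linear,
order-preserving maps on nonnegative measures:
\[
\mathsf S_{s,t}\fm:=(\Phi_{s,t})_\sharp(\det\nabla\Phi_{s,t}\cdot\fm),\qquad
\mathsf K_s\fm:=\int_\V(\mathrm{id}+f_s(\cdot,u))_\sharp(\gamma_s(\cdot,u)\fm)\,\nu_s(\dd u).
\]
The first fixes Lebesgue measure, and $\mathsf K_s(\dd x)\le(\nu_s(\V)+1)\dd x$ by
\eqref{jumpw}. Let $\fm_0:=1_{\{\phi>0\}}\dd x$. Recall that $X_0$, $W$ and $N$ are
independent, and sum over the number of atoms of $N$ in $\V\times[0,t]$. This shows
that the measure $E\mapsto\E[1_E(X_t)\Lambda_t]$ equals
\[
e^{-\int_0^t\nu_s(\V)\dd s}\sum_{k\ge0}\int_{0<s_1<\dots<s_k<t}
\E\big[\mathsf S_{s_k,t}\mathsf K_{s_k}\cdots\mathsf S_{s_1,s_2}\mathsf K_{s_1}
\mathsf S_{0,s_1}\fm_0\big]\dd s_1\cdots\dd s_k .
\]
The $k$-th term of the sum is at most
$\frac1{k!}\big(t+\int_0^t\nu_s(\V)\dd s\big)^k\dd x$, which gives the inequality.
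Regularity follows because $\inf_t\Lambda_t>0$ a.s.
\end{proof}

\section{SDEs with jumps and BV drifts}

We use the following variant of the generalized flows of \cite{Zh}.

\begin{definition}\label{Flow}
A measurable random field $X_t(\omega,x)$ is a \emph{regular stochastic flow} of
\eqref{SDE} if
\begin{itemize}
\item[\bf(A)] for every nonnegative $g\in L^1(Q)$, we have
$\int_0^1g_t(X_t(\omega,x))\dd t<\infty$ for $P\otimes\dd x$-a.e.\ $(\omega,x)$;
\item[\bf(B)] for a.e.\ $x$, the process $X(x)$ is a c\`adl\`ag adapted solution of
\eqref{SDE} starting at $x$.
\end{itemize}
\end{definition}

Our hypotheses on the measurable coefficients $b,\sigma,f$ are as follows.

\medskip\noindent{\bf(H1)} (Growth) For some $\ell\in L^1([0,1])$,
\[
|b_t(x)|\le\ell(t)(1+|x|),\qquad |\sigma_t(x)|^2+\|f_t(x)\|^2\le\ell(t)(1+|x|)^2 .
\]

\noindent{\bf(H2)} (Regularity) $b\in L^1([0,1];BV_{loc})$, and the distribution
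$\dv b$ is in $L^1_{loc}(Q)$. The functions $\sigma_t$ and $f_t(\cdot,u)$,
$u\in\U_0$, are weakly differentiable, and
$|\nabla\sigma|^2+\|\nabla f\|^2\in L^1_{loc}(Q)$.

\medskip\noindent{\bf(H3)} (Compression) (a) There is a measurable
$\gamma:Q\times\U_0\to(0,\infty)$ such that
\[
\int_{\R^d}\varphi(x+f_t(x,u))\gamma_t(x,u)\dd x\le\int_{\R^d}\varphi\,\dd x
\qquad\text{for all $t$, $u\in\U_0$ and Borel $\varphi\ge0$}.
\]
Moreover, set
\[
\vartheta:=\big[\dv b-\tfrac12\mathsf q(\sigma)\big]^-
+\int_{\U_0}[\log\gamma-\dv f]^-\nu_t(\dd u),\qquad
\Theta:=\vartheta+|\dv\sigma|^2+\|\log\gamma\|^2 .
\]
For each $R$ there is a positive $\ell_R\in L^1([0,1])$ with
\begin{equation}\label{expint}
\int_0^1\!\!\int_{B_R}\ell_R(t)\exp\big(\Theta_t(x)/\ell_R(t)\big)\dd x\,\dd t<\infty .
\end{equation}
(b) For all $t$ and all Lebesgue null sets $E$,
$\int_{\U_1}\int_{\R^d}1_E(x+f_t(x,u))\,\dd x\,\nu_t(\dd u)=0$.

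\medskip
Condition \eqref{expint} holds if $\Theta\in L^1([0,1];L^\infty_{loc})$. It also holds
if $e^{a\Theta}\in L^1_{loc}(Q)$ for some $a>0$. We can now state our main result.

\begin{theorem}\label{Main}
Assume \textup{(H1)} and \textup{(H2)}.

\textup{(i)} Two regular solutions of \eqref{SDE} with the same $X_0$, $W$ and $N$ are
indistinguishable.

\noindent Assume in addition \textup{(H3)}.

\textup{(ii)} For every $\sF_0$-measurable $X_0$ with a density, \eqref{SDE} has a
regular solution $X$. It is adapted to the augmented filtration of $(X_0,W,N)$. Its
law is determined by the law of $X_0$, and every $X_t$ has a density.

\textup{(iii)} Equation \eqref{SDE} has a regular stochastic flow, unique up to
$P\otimes\dd x$-null sets. For the positive process $\cD$ in \eqref{defD} below, all
$t$ and all Borel $\varphi\ge0$,
\begin{equation}\label{Liou}
\E\int_{\R^d}\varphi(X_t(x))\cD_t(x)\dd x\le e^t\int_{\R^d}\varphi\,\dd x .
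\end{equation}
\end{theorem}

Let $\varpi(x):=(1+|x|^2)^{-d}$ and $\mu(\dd x):=\varpi(x)\dd x$. The next statement
contains \cite[Theorem 4.2]{Zh}.

\begin{corollary}\label{Cor}
Let $\U_1=\emptyset$, $b\in L^1([0,1];BV_{loc})$ and $\dv b\in L^1_{loc}(Q)$. Assume
that
\[
[\dv b]^-,\quad |\nabla\sigma|^2,\quad \frac{|b|}{1+|x|},\quad
\frac{|\sigma|^2}{1+|x|^2}\quad\text{belong to } L^1([0,1];L^\infty(\R^d)).
\]
Assume that $|f_t(x,u)-f_t(y,u)|\le L_1(u)|x-y|$ and $|f_t(0,u)|\le L_2(u)$, where
$L_1\le\alpha\wedge L_2$ for some $\alpha<1$, and
$\int_0^1\!\int_\U L_2^2(1+L_2)^p\dd\nu_t\dd t<\infty$ for all $p$. Then there is a
unique regular stochastic flow. For every $p>1$ it satisfies
\begin{equation}\label{Lp}
\sup_{t}\E\int_{\R^d}\varphi(X_t(x))\mu(\dd x)\le K_p\|\varphi\|_{L^p_\mu},\qquad\varphi\ge0 .
\end{equation}
If moreover $b\in L^1([0,1];W^{1,q}_{loc})$ for some $q>1$, it is the only measurable
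field satisfying \textup{\bf(B)} and \eqref{Lp} with $p=q$.
\end{corollary}

\begin{remark}
(1) The case $f(x,u)=-x$ with $0<\nu(\U)<\infty$ shows that the corollary fails for
$\alpha=1$, since each jump sends the solution to $0$. Theorem \ref{Main} still applies
for any $\alpha\ge1$ if $\det(\Id+\nabla f)\ne0$ a.e. Indeed, one moves $\{L_1>1/2\}$
into $\U_1$ and its compensator, which is Lipschitz, into $b$. Then (H3)(b) follows
from the area formula.

(2) Let $b=\sigma=0$ and $\U_0=\emptyset$, and let $f$ and $\nu$ be independent of
$t$. Then (H3)(b) is necessary. If it fails for a set $E$, a solution with positive
initial density spends positive time in $E$ with positive probability.

(3) Unlike $b$, the coefficient $\sigma$ cannot be merely BV. In Tanaka's equation
$\dd X=\mathrm{sgn}(X)\dd W$, reflection at the first zero turns one solution into
another. Both are Brownian motions, so both are regular when $X_0$ has a bounded
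density.
\end{remark}

\begin{example}\label{Kin}
Let $L$ be a pure jump L\'evy process and consider
\[
\dd X_t=V_t\dd t,\qquad
\dd V_t=F(X_t)\dd t+\Sigma(X_t)\dd W_t+\Gamma(X_{t})\dd L_t .
\]
Suppose that $F\in BV_{loc}$ and $\Sigma,\Gamma\in W^{1,2}_{loc}$, all of linear growth.
The jump maps are shears and preserve Lebesgue measure. With $\gamma=1$ we get
$\Theta=0$, so Theorem \ref{Main} applies. One may also add resetting jumps, which
send the state to a random point with absolutely continuous law. Each such jump map is
constant, but (H3)(b) holds.
\end{example}

We begin the proof with an estimate on the drift. The point is that the coefficient
of $\log(1/\delta)$ in \eqref{Gd} can be made arbitrarily small.

\begin{lemma}\label{LeA}
Assume \textup{(H1)} and \textup{(H2)}, and let $R\ge1$ and $\kappa>0$. There exist
$\lambda\ge1$, $r\in(0,1)$ with $1/r\in\mathbb N$, $C<\infty$, and a Borel field of
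symmetric matrices $A_t(z)$ with the following properties. We have
$\Id\le A_t(z)\le\lambda\Id$, and $t\mapsto A_t(z)$ is a right-continuous step function
that jumps only at multiples of $r$. For each $\delta\in(0,1)$ there is a Borel function
$G^\delta:Q\to[0,\infty]$ with
\begin{equation}\label{Gd}
\|G^\delta\|_{L^1(Q)}\le C+\kappa\log(1/\delta)
\end{equation}
such that, whenever $|z|\le R$, $|x-z|\le r$, $A=A_t(z)$ and $|A(x-y)|\le r$,
\begin{equation}\label{key}
|A(b_t(x)-b_t(y))|\le\big(\delta+|A(x-y)|\big)\big(G^\delta_t(x)+G^\delta_t(y)\big).
\end{equation}
\end{lemma}
\begin{proof}
Fix a small $\eps>0$. Let $\fs$ be the finite measure $|D^sb_t|(\dd x)\dd t$ on
$[0,1]\times B_{R+1}$, and write $D^sb_t\,\dd t=F\fs$ there. By Theorem \ref{Alb},
$F=\xi\eta^*$ with unit vectors $\xi,\eta$, $\fs$-a.e. Since $\dv b$ is a function,
$\xi\cdot\eta=\mathrm{tr}\,F=0$.

Choose $\lambda\ge1$ with $\fs(Q)/\lambda\le\eps$. For a matrix $Y$ with $|Y|\le1$, put
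$\mathsf A(Y):=\Id+(\lambda-1)Y^*Y$, so that $\Id\le\mathsf A(Y)\le\lambda\Id$. We have
$\mathsf A(F)\xi=\xi$ and $\mathsf A(F)\eta=\lambda\eta$. Hence
$\mathsf A(F)F\mathsf A(F)^{-1}=F/\lambda$, and therefore
\[
|\mathsf A(Y)F\mathsf A(Y)^{-1}|\le\lambda^{-1}+C_\lambda|Y-F|,\qquad |Y|\le1 .
\]
Choose a uniformly continuous $\tilde F$ on $Q$ with $|\tilde F|\le1$ and
$C_\lambda\int|\tilde F-F|\dd\fs\le\eps$.

Partition $Q$ into half-open cubes $\Delta_i\times D_i$ of side $r$, closing the last
time interval. Keep only the finitely many for which $D_i$ meets $\{|z|\le R\}$. Let
$D_i'$ be the closed $5r$-neighbourhood of $D_i$ and put $Q_i:=\Delta_i\times D_i'$.
Each point lies in at most $C_d$ of the sets $Q_i$. Take $r$ so small that
$D_i'\subset B_{R+1}$ and $C_\lambda\fs(Q)\,\mathrm{osc}_{Q_i}\tilde F\le\eps$ for all
$i$. Let $A_i$ be the value of $\mathsf A(\tilde F)$ at the centre of
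$\Delta_i\times D_i$. Set $A_t(z)=A_i$ on this cube, and $A_t(z)=\Id$ off the retained
cubes. Then
\[
\sum_i\int_{Q_i}|A_iFA_i^{-1}|\dd\fs\le3C_d\eps .
\]
Next choose $k$ with
$\lambda\int_0^1\!\int_{B_{R+1}}|\nabla b|1_{\{|\nabla b|>k\}}\le\eps$. For
$t\in\Delta_i$ define
\[
\fm_{i,t}:=1_{D_i'}\Big(|A_i\,D^sb_t\,A_i^{-1}|+\lambda|\nabla b_t|1_{\{|\nabla b_t|>k\}}\dd x\Big).
\]
On $D_i'$ we have $|A_i\,Db_t\,A_i^{-1}|\le\fm_{i,t}+\lambda k\,\dd x$. Moreover,
\begin{equation}\label{mass}
\sum_i\int_{\Delta_i}\fm_{i,t}(\R^d)\dd t\le4C_d\eps .
\end{equation}

Put $\beta(t):=1+2\lambda\|b_t\|_{L^\infty(B_{R+1})}$, which is integrable by (H1). With
the constant $C_d\ge1$ of Lemma \ref{LeM}(ii), define
\[
G^\delta_t(x):=C_d\sum_i1_{Q_i}(t,x)
\Big(\lambda k+\min\big\{\beta(t)/\delta,\ \cM_{A_i}\fm_{i,t}(x)\big\}\Big).
\]
Redefine $G^\delta=\infty$ on the null set where $b_t\notin BV_{loc}$ or $x$ is not a
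Lebesgue point of $b_t$.

Let $(t,z)\in\Delta_i\times D_i$ and let $x,y$ be as in the statement. Since
$A_i\ge\Id$, we have $\{x,y\}+A_i^{-1}B_{3r}\subset D_i'$. If the $i$-th minimum equals
$\beta(t)/\delta$ at $x$ or at $y$, then \eqref{key} holds because its left side is at
most $\beta(t)$. Otherwise \eqref{key} follows from Lemma \ref{LeM}(ii). Finally, by
Lemma \ref{LeM}(i),
\[
\int_{D_i'}\min\{\beta(t)/\delta,\cM_{A_i}\fm_{i,t}\}\dd x
\le\beta(t)|D_i'|+C_d\,\fm_{i,t}(\R^d)\int_{\beta(t)}^{\beta(t)/\delta}\frac{\dd a}{a}.
\]
With \eqref{mass} this gives $\|G^\delta\|_{L^1}\le C+C_d\eps\log(1/\delta)$. It remains
to take $\eps=\kappa/C_d$.
\end{proof}

From now on $I:=I^c$ and $J:=J^c$ for $c=(b,\sigma,f)$, so that \eqref{SDE} reads
$X=X_0+I(X)+J(X)$. The following stability property yields both uniqueness and the
convergence of approximations.

\begin{lemma}\label{LeS}
Assume \textup{(H1)} and \textup{(H2)}. Let $(X^n)$ and $(Y^n)$ be uniformly regular,
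and suppose that
\[
\sup_t\big|X^n_t-Y^n_t-(I+J)_t(X^n)+(I+J)_t(Y^n)\big|\to0\quad\text{in probability}.
\]
Then $\sup_t|X^n_t-Y^n_t|\to0$ in probability.
\end{lemma}
\begin{proof}
Set $Z^n:=I(X^n)-I(Y^n)$ and $E^n:=X^n-Y^n-Z^n$. We claim that for every stopping time
$\tau$,
\begin{equation}\label{claim}
\sup_{t<\tau}|E^n_t|\to0\quad\Longrightarrow\quad\sup_{t<\tau}|X^n_t-Y^n_t|\to0,
\end{equation}
both limits being in probability.

The claim implies the lemma. Its premise holds for $\tau=T_1$, because $J$ vanishes
before $T_1$. Suppose that its conclusion holds for $T_k$. By Lemma \ref{LeC},
$J(X^n)-J(Y^n)\to0$ uniformly on $[0,T_k]$. This difference is constant on
$[T_k,T_{k+1})$, so the premise holds for $T_{k+1}$. We conclude by induction, since
$P(T_k\le1)\to0$.

To prove \eqref{claim}, fix $\eps>0$. Choose $R\ge1$ with
$P(\sup_t|X^n_t|>R)\le\eps$ for all $n$. Let $K$ be as in Definition \ref{Reg}(b) for
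both sequences. Apply Lemma \ref{LeA} with $\kappa=1/(12K)$, and let $H$ be given by
Lemma \ref{LeM}(iii) for the ball $B_{R+1}$. We now omit the index $n$.

Let $\theta_k$ be the times \eqref{exit} for $X$ and the radius $r$ of Lemma \ref{LeA}.
Put
\[
A_t:=A_t(X_{\theta_k})\qquad\text{for }\theta_k\le t<\theta_{k+1}.
\]
This is an adapted c\`adl\`ag step process. Let $\mathsf k_t$ be the number of its jumps
up to time $t$. Then $\mathsf k_1\le1/r+\mathsf n_r(X)$, which is tight in $n$. For
$\delta\in(0,r/2)$ define
\[
S_t:=\delta^2+|A_tZ_t|^2,\qquad
\tau':=\tau\wedge\inf\{t:|X_t|>R\ \text{ or }\ \lambda|E_t|>\delta\ \text{ or }\ \lambda|Z_t|>r/2\}.
\]
For $t<\tau'$ we have
\[
|X_t-Y_t|\le|A_t(X_t-Y_t)|\le|A_tZ_t|+\delta\le r,\qquad
\delta+|A_t(X_t-Y_t)|\le3\sqrt{S_t}.
\]
In particular \eqref{key} applies with $z=X_{\theta_k}$, $x=X_t$ and $y=Y_t$.

By It\^o's formula, between the jumps of $A$ the process $S$ is the sum of a local
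martingale and the time integral of
\begin{align*}
\alpha_t:={}&2\langle A_tZ_t,A_t(b_t(X_t)-b_t(Y_t))\rangle\\
&+|A_t(\sigma_t(X_t)-\sigma_t(Y_t))|^2+\|A_t(f_t(X_t)-f_t(Y_t))\|^2 .
\end{align*}
For $t<\tau'$, \eqref{key} and Lemma \ref{LeM}(iii) give $\alpha_t\le v_tS_t$, where
\[
v_t:=6\big(G^\delta_t(X_t)+G^\delta_t(Y_t)\big)+9\lambda^2\big(H_t(X_t)+H_t(Y_t)\big).
\]
At a jump time of $A$ we first let $Z$ jump, using the matrix $A_{t-}$, and then change
the matrix. The second step multiplies $S$ by at most $\lambda^2$, since
\[
\delta^2+|A_tZ_t|^2\le\lambda^2(\delta^2+|A_{t-}Z_t|^2).
\]
Consequently
\[
\lambda^{-2\mathsf k_t}S_t=\delta^2+\int_0^t\lambda^{-2\mathsf k_s}\alpha_s\dd s+M_t-D_t,
\]
with $M$ a local martingale and $D$ nondecreasing. By Lemma \ref{Gr}, with probability
at least $1-\eps$,
\[
\sup_{t\le\tau'}|Z_t|^2\le\eps^{-1}\delta^2\lambda^{2\mathsf k_1}\exp\int_0^1v_t\dd t .
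\]
By the choice of $K$ and $\kappa$, with probability at least $1-4\eps$,
\[
\int_0^1v_t\dd t\le12K\|G^\delta\|_{L^1}+18\lambda^2K\|H\|_{L^1}\le C_1+\log(1/\delta).
\]
Using also the tightness of $\mathsf k_1$, we obtain
\begin{equation}\label{Zb}
P\Big(\sup_{t\le\tau'}|Z_t|^2\le C_2\delta\Big)\ge1-6\eps,
\end{equation}
where $C_1$ and $C_2$ do not depend on $n$ or $\delta$.

Take $\delta$ so small that $\lambda\sqrt{C_2\delta}<r/2$. Consider the event in
\eqref{Zb}, intersected with $\{\sup_t|X_t|\le R\}$ and
$\{\lambda\sup_{t<\tau}|E_t|\le\delta\}$. On it we have $\tau'=\tau$, because
$\tau'<\tau$ would force $\lambda|Z_{\tau'}|\ge r/2$ by right continuity. Hence
\[
\limsup_{n\to\infty}P\Big(\sup_{t<\tau}|X^n_t-Y^n_t|>\sqrt{C_2\delta}+\delta\Big)\le7\eps .
\]
Letting $\delta\to0$ and then $\eps\to0$ proves \eqref{claim}.
\end{proof}

We next construct approximate solutions. Assume (H1)--(H3), and let $X_0$ have density
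$\phi$. First extend $\gamma$ to $\U_1$. By (H3)(b), the measure
\[
E\mapsto\int_{\U_1}\!\int_{\R^d}1_E(x+f_t(x,u))\mu(\dd x)\nu_t(\dd u)
\]
is absolutely continuous, and it is finite for a.e.\ $t$. Let $h_t(y)<\infty$ be a
jointly measurable version of its density, and set
\[
\gamma_t(x,u):=\frac{\varpi(x)}{1+h_t(x+f_t(x,u))},\qquad u\in\U_1 .
\]
For $\V=\U_1$, the left side of \eqref{jumpw} equals $\int\varphi h_t/(1+h_t)\,\dd x$.
So \eqref{jumpw} holds for $\V=\U_1$, and this is the only property of the extension
that we use. By (H3)(a), \eqref{jumpw} then holds for $\V=\V_n\cup\U_1$.

Since $\Theta\in L^1_{loc}(Q)$ by \eqref{expint}, the triple
$c':=(\vartheta,-\dv\sigma,-\log\gamma)$ is a system of coefficients, with
$[c']=\Theta$. Write $I':=I^{c'}$ and $J':=J^{c'}$, and for a regular process $X$ set
\begin{equation}\label{defD}
\cD_t:=\exp\big(-I'_t(X)-J'_t(X)\big).
\end{equation}

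Let $\chi_n\in C_c^\infty(\R^d)$ equal $1$ on $B_n$, and put
\[
b^n:=\chi_n(b*\varrho_n),\qquad\sigma^n:=\chi_n(\sigma*\varrho_n),\qquad
\bar f^n_t(x):=\int_{\V_n}f_t(x,u)\nu_t(\dd u).
\]
By the Cauchy--Schwarz inequality, $\bar f^n\in L^1([0,1];W^{1,2}_{loc})$. Take
$w^n:=\chi_k(\bar f^n*\varrho_k)$ with $k=k(n)$ so large that
$\int_0^1\|w^n_t-\bar f^n_t\|_{W^{1,1}(B_n)}\dd t\le1/n$. Let $X^n$ and $\Lambda^n$ be
given by \eqref{smooth} and \eqref{Lam} with
\[
\hat b=b^n-w^n,\qquad\hat\sigma=\sigma^n,\qquad\V=\V_n\cup\U_1 .
\]
The jump maps themselves are not smoothed. By Theorem \ref{ThL}, each $X^n$ is regular.
With $\Psi^n:=-\log\Lambda^n$, we have
\begin{equation}\label{dens}
\E[\varphi(X^n_t)\Lambda^n_t]\le e^t\int\varphi\,\dd x,\qquad
\E\big[\varphi(X^n_t)1_{\{\Psi^n_t\le R\}}\big]\le e^{R+1}\int\varphi\,\dd x .
\end{equation}
Compensating the jumps in $\V_n$ gives
\begin{align}
X^n&=X_0+I(X^n)+J(X^n)+I^{e_n}(X^n),\label{Xn}\\
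\Psi^n&\le\log\phi(X_0)+I'(X^n)+J'(X^n)+I^{e'_n}(X^n),\label{Pn}
\end{align}
where
\begin{align*}
e_n&:=\big(b^n-b+\bar f^n-w^n,\ \ \sigma^n-\sigma,\ \ -1_{\U_0\setminus\V_n}f\big),\\
e_n'&:=\big(\dv(b-b^n+w^n-\bar f^n)+\tfrac12\mathsf q(\sigma^n)-\tfrac12\mathsf q(\sigma),\ \
\dv(\sigma-\sigma^n),\ \ 1_{\U_0\setminus\V_n}\log\gamma\big).
\end{align*}
In \eqref{Pn} we used the bound
$-\dv b+\frac12\mathsf q(\sigma)+\int_{\V_n}(\dv f-\log\gamma)\dd\nu_t\le\vartheta$.
By (H1)--(H3), the properties of mollifiers and dominated convergence,
\begin{equation}\label{err}
\mathcal E^n:=[e_n]+[e_n']\to0\quad\text{in }L^1_{loc}(Q).
\end{equation}

\begin{lemma}\label{LeU}
The sequence $(X^n)$ is uniformly regular.
\end{lemma}
\begin{proof}
Let $\zeta_n:=\inf\{t:\int_0^t\mathcal E^n_s(X^n_s)\dd s\ge1\}$. All the integrals
$I,J,I',J',I^{e_n},I^{e_n'}$ below are evaluated along $X^n$. By \eqref{Leng},
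$\sup_{t\le\zeta_n}(|I^{e_n}_t|+|I^{e_n'}_t|)$ is tight.

\emph{Step 1.} Let $\tau_n\le\zeta_n$ be stopping times such that
$\sup_{t<\tau_n}(|J_t|+|J'_t|)$ is tight. We show that
\begin{equation}\label{tight}
\sup_{t<\tau_n}\big(|X^n_t|+(\Psi^n_t)^+\big)\quad\text{is tight}.
\end{equation}
For $a\ge1$ let $\tau_n^a$ be the minimum of $\tau_n$ and the first time that
\[
|X_0|+|\log\phi(X_0)|+|J_t|+|J'_t|+|I^{e_n}_t|+|I^{e_n'}_t|>a .
\]
Then $\sup_nP(\tau_n^a<\tau_n)\to0$ as $a\to\infty$, so we may work with $\tau_n^a$ for
a fixed $a$. Before this time, $|X^n|\le a+|I|$ and $(\Psi^n)^+\le a+|I'|$ by
\eqref{Xn} and \eqref{Pn}.

Put $S:=(1+a)^2+|I|^2$. Then $1+|X^n|\le\sqrt{2S}$, and by (H1) the drift of $S$ is at
most $5\ell S$. Lemma \ref{Gr} shows that $\sup_{t<\tau^a_n}|X^n_t|$ is tight. We may
therefore also stop when $X^n$ leaves a fixed ball $B_R$.

Put $S':=a^2+|I'|^2\ge1$. Its drift is at most $2\sqrt{S'}\,\Theta(X^n)$. Since
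$y\le e^y$ for all real $y$, every real $\xi$ satisfies
\[
\xi\le(\Psi^n)^++e^{\xi-(\Psi^n)^+}\le\sqrt{2S'}+e^\xi\Lambda^n .
\]
Take $\xi=\Theta(X^n)/\ell_R$. It follows that the drift of $S'$ is at most $vS'$, where
\[
v_t:=\ell_R(t)\Big(3+2\,\Lambda^n_t\,1_{B_R}(X^n_t)\exp\big(\Theta_t(X^n_t)/\ell_R(t)\big)\Big).
\]
By \eqref{dens} and \eqref{expint}, $\E\int_0^1v_t\dd t$ is bounded in $n$. Another
application of Lemma \ref{Gr} proves \eqref{tight}.

\emph{Step 2.} We prove \eqref{tight} for $\tau_n=T_k\wedge\zeta_n$ by induction on $k$.
For $k=1$, Step 1 applies because $J=J'=0$ before $T_1$. Assume \eqref{tight} for $k$.
Consider the atoms $(u,t)$ of $N$ with $u\in\U_1$ at which
\[
|X^n_{t-}|\le R,\qquad\Psi^n_{t-}\le R,\qquad(|f_t|+|\log\gamma_t|)(X^n_{t-},u)>K .
\]
By \eqref{dens}, their expected number is at most
\[
e^{R+1}\int_0^1\!\!\int_{B_R}\nu_t\{u\in\U_1:(|f_t|+|\log\gamma_t|)(x,u)>K\}\,\dd x\,\dd t .
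\]
This does not depend on $n$ and tends to $0$ as $K\to\infty$. Before
$T_{k+1}\wedge\zeta_n$, the processes $J$ and $J'$ jump at most $k$ times. All these
jumps occur no later than $T_k\wedge\zeta_n$, so the induction hypothesis controls the
left limits there. Choosing $R$ and then $K$ large, we see that
$\sup_{t<T_{k+1}\wedge\zeta_n}(|J_t|+|J'_t|)$ is tight. Step 1 completes the induction.
Since $P(T_k\le1)\to0$, \eqref{tight} holds for $\tau_n=\zeta_n$.

\emph{Step 3.} Let $\Omega_{n,R}$ be the event that the supremum in \eqref{tight}, with
$\tau_n=\zeta_n$, is less than $R$. By \eqref{dens} and \eqref{err},
\[
P(\Omega_{n,R},\,\zeta_n\le1)\le\E\Big[1_{\Omega_{n,R}}\int_0^{\zeta_n}\mathcal E^n_t(X^n_t)\dd t\Big]
\le e^{R+1}\|\mathcal E^n\|_{L^1([0,1]\times B_R)}\to0 .
\]
Hence $P(\zeta_n\le1)\to0$. The variable $\sup_{t\le1}(|X^n_t|+(\Psi^n_t)^+)$ is finite
for each $n$, so it is tight. Property (b) of Definition \ref{Reg} now follows from
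\eqref{dens} and Markov's inequality.

It remains to bound $\mathsf n_r(X^n)$. By \eqref{Xn} and (H1), we can write
$X^n=X_0+V^n+M^n+J$, where $M^n$ is a locally square integrable martingale and
$\mathrm{Var}(V^n)+\langle M^n\rangle_1$ is tight. Let $\theta_k$ be as in \eqref{exit}.
If $\theta_k\le1$ and $(\theta_{k-1},\theta_k]$ contains no $T_i$, then $V^n$ or $M^n$
has an increment of size at least $r/2$ over this interval. Thus
\[
\mathsf n_r(X^n)\le N(\U_1\times[0,1])+\frac2r\mathrm{Var}(V^n)
+\frac4{r^2}\sum_{k\ge1}|M^n_{\theta_k\wedge1}-M^n_{\theta_{k-1}\wedge1}|^2 .
\]
If $M^n$ is stopped when $\langle M^n\rangle$ reaches $K$, the last sum has expectation
at most $K$. So the right side is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(i) Apply Lemma \ref{LeS} to two constant sequences, using Lemma \ref{LeR}(i).

(ii) By Lemma \ref{LeU}, Lemma \ref{LeR}(iii), \eqref{err} and \eqref{Leng}, the
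processes $I^{e_n}(X^n)$ and $I^{e_n'}(X^n)$ tend to zero uniformly in probability. In
view of \eqref{Xn}, Lemma \ref{LeS} applies to any two subsequences of $(X^n)$. So
$(X^n)$ is a Cauchy sequence for uniform convergence in probability. Its limit $X$ is
regular by Lemma \ref{LeR}(ii). Lemma \ref{LeC} lets us pass to the limit in
\eqref{Xn}, so $X$ solves \eqref{SDE}. The assertions about adaptedness and about the
law hold for each $X^n$, and hence for $X$.

By Lemma \ref{LeC}, the right side of \eqref{Pn} converges in probability to
$\log\phi(X_0)-\log\cD_t$. Then \eqref{dens} and Fatou's lemma give
\begin{equation}\label{final}
\E\big[\varphi(X_t)\,\cD_t/\phi(X_0)\big]\le e^t\int\varphi\,\dd x
\end{equation}
for $0\le\varphi\in C_c(\R^d)$, and therefore for all Borel $\varphi\ge0$. The weight is
positive, so $X_t$ has a density.

(iii) Work on $\Omega\times\R^d$ with the probability $P\otimes\mu/\mu(\R^d)$, the usual
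augmentation of $\sF_t\otimes\mathscr B(\R^d)$, and $X_0(\omega,x)=x$. Stochastic
integrals depending on a parameter have jointly measurable versions \cite{SY}, and these
agree with the integrals on the product space. So regular stochastic flows are the same
thing as regular solutions on this space. Now (i) and (ii) apply, and \eqref{final}
becomes \eqref{Liou}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Conditions (H1) and (H2) are clear. Since $\alpha<1$, each map
$x\mapsto x+f_t(x,u)$ is a bi-Lipschitz homeomorphism. So the inequality in (H3)(a)
holds with $\gamma=\det(\Id+\nabla f)$. The power series of $\log\det$ gives
\[
|\log\gamma|\le CL_1,\qquad|\log\gamma-\dv f|\le CL_1^2,\qquad C=C(d,\alpha).
\]
Thus $\Theta\in L^1([0,1];L^\infty)$, and Theorem \ref{Main} applies.

For $k>0$, the process
\[
\cD_t^{-k}\exp\Big(-\int_0^t\Big[k\vartheta+\frac{k^2}2|\dv\sigma|^2
+\int_\U(\gamma^{-k}-1+k\log\gamma)\dd\nu_s\Big](X_s)\dd s\Big)
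\]
is a positive local martingale. Since $\log\gamma$ is bounded, the square bracket is at
most $C_k\Theta$. Hence $\E\cD_t(x)^{-k}\le C_k$. We also have
$\E(1+|X_t(x)|)^k\le C_k(1+|x|)^k$ by \cite[Lemma 3.3]{Zh}, whose proof uses only the
growth and moment bounds. By H\"older's inequality, $\E\int\varphi(X_t)\dd\mu$ is at
most
\[
\Big(\E\int(\varphi^p\varpi)(X_t)\cD_t\,\dd x\Big)^{\frac1p}
\Big(\E\int\Big(\frac{\varpi(x)}{\varpi(X_t)\cD_t}\Big)^{\frac1{p-1}}\mu(\dd x)\Big)^{1-\frac1p}.
\]
The second factor is bounded, and \eqref{Liou} controls the first. This proves
\eqref{Lp}.

Finally, let $b\in L^1([0,1];W^{1,q}_{loc})$, and let $Y$ satisfy {\bf(B)} and
\eqref{Lp} with $p=q$. The function $\cM(1_{B_{7R}}|\nabla b_t|)$, set equal to
$\infty$ off the Lebesgue points of $b_t$, is in $L^1([0,1];L^q)$. It is therefore
a.s.\ integrable along both $X$ and $Y$. By Lemma \ref{LeM}(ii) with $A=\Id$ and the
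Lipschitz bounds on $\sigma$ and $f$, Lemma \ref{Gr} applies to $\delta^2+|X-Y|^2$ until
one of the two processes leaves $B_R$. Letting $\delta\to0$ and $R\to\infty$ gives
$X=Y$.
\end{proof}

\section{Application to integro-differential equations of Fokker--Planck type}

In this section $\U$ is a Polish space, $\nu_t=\nu$ does not depend on $t$, and
\begin{equation}\label{unif}
\sup_{(t,x)\in Q}\Big\{\frac{|b_t(x)|+|\sigma_t(x)|}{1+|x|}+\|f_t(x)\|^2
+\int_{\U_1}\log(1+|f_t(x,u)|)\nu(\dd u)\Big\}<\infty .
\end{equation}
This implies (H1). The generator of \eqref{SDE} is
\begin{align*}
\sL_t\varphi(x):={}&\tfrac12\sigma^{ik}_t\sigma^{jk}_t\partial_i\partial_j\varphi(x)
+b_t\cdot\nabla\varphi(x)\\
&+\int_\U\big[\varphi(x+f_t(x,u))-\varphi(x)-1_{\U_0}(u)f_t(x,u)\cdot\nabla\varphi(x)\big]\nu(\dd u).
\end{align*}
By a solution of
\begin{equation}\label{FP}
\partial_t\mu_t=\sL_t^*\mu_t,\qquad\mu_0=\phi\,\dd x,
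\end{equation}
we mean a weakly continuous curve of probability measures such that
$\langle\mu_t,\varphi\rangle=\langle\mu_0,\varphi\rangle+\int_0^t\langle\mu_s,\sL_s\varphi\rangle\dd s$
for all $\varphi\in C_c^2(\R^d)$. We call it (locally) bounded if it has a (locally)
essentially bounded density on $Q$. We need the following known facts.

\begin{theorem}\label{Sup}
Under \eqref{unif}, every solution of \eqref{FP} is the family of marginals of a weak
solution of \eqref{SDE}. Two weak solutions with the same initial law can be realized,
without changing their laws, on one filtered space with the same $X_0$, $W$ and $N$.
\end{theorem}

The superposition principle of R\"ockner, Xie and Zhang \cite[Theorem 1.5]{RXZ} provides
a martingale solution with the given marginals. Their growth condition follows from
\eqref{unif}, since passing to their truncation of the jumps changes $b$ by a bounded
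function. Martingale solutions are laws of weak solutions by
\cite[Theorems II.2.42 and III.2.26]{JS}. The second assertion is the Yamada--Watanabe
construction; see \cite{BLP} for equations with jumps.

\begin{theorem}\label{ThFP}
Assume \textup{(H2)} and \eqref{unif}, and let $\phi$ be a probability density.

\textup{(i)} Equation \eqref{FP} has at most one locally bounded solution.

\textup{(ii)} Under \textup{(H3)}, the densities $u_t$ of the solution in Theorem
\ref{Main}\textup{(ii)} solve \eqref{FP}. Every locally bounded solution equals $u$.

\textup{(iii)} Suppose that $\dv\sigma=0$ and that all the maps $x\mapsto x+f_t(x,u)$
preserve Lebesgue measure. Suppose that $\vartheta$, computed with $\gamma=1$, is in
$L^1([0,1];L^\infty)$. If $\phi$ is bounded, then \eqref{FP} has exactly one bounded
solution.
\end{theorem}
\begin{proof}
(i) By Theorem \ref{Sup}, two locally bounded solutions are the marginals of two
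solutions of \eqref{SDE} with the same $X_0$, $W$ and $N$. Both processes are regular,
so they coincide by Theorem \ref{Main}(i).

(ii) It\^o's formula shows that $u$ solves \eqref{FP}. The weak solution attached to a
locally bounded solution is regular. It therefore coincides with the solution of Theorem
\ref{Main}(ii) on its own probability space, whose law depends only on $\phi$.

(iii) Condition (H3) holds with $\gamma=1$, and we may also take $\gamma=1$ on $\U_1$.
Then $\cD_t\ge\exp(-\int_0^1\|\vartheta_s\|_\infty\dd s)$, and \eqref{final} gives
\[
\|u_t\|_\infty\le\|\phi\|_\infty\exp\Big(1+\int_0^1\|\vartheta_s\|_\infty\dd s\Big).
\]
Uniqueness follows from (i).
\end{proof}

Part (i) requires no bound on any divergence and no information on $\sigma^*\nabla u$.
Part (iii) covers the kinetic system of Example \ref{Kin} when $\Gamma$ is bounded and
the L\'evy measure has a logarithmic moment at infinity.

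\end{document}
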